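\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\dd}{\mathrm d}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\tw}{\mathfrak t}
\newcommand{\Skw}{\R^{3\times3}_{\mathrm{skw}}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short derivation of the homogenized Euler--Lagrange equations\\ for the von K\'arm\'an rod}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bukal, Pawelczyk and Vel\v ci\'c showed that equilibria of thin rods with arbitrary microstructure converge, in the von K\'arm\'an regime, to stationary points of the homogenized rod energy. We give a short proof, based on one test function, one truncation and the convexity of a quadratic form. It needs no optimal correctors, no equi-integrability and no representation of the limit energy, and it shows in addition that the limit is a global minimizer. We also show that the expansion of the stress used in the original proof has to be counted among the hypotheses.
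\end{abstract}

\section{Introduction}

The rigidity estimate of Friesecke, James and M\"uller \cite{FJM02} made it possible to derive rod theories from three-dimensional nonlinear elasticity by $\Gamma$-convergence. For a fixed material, the von K\'arm\'an rod was obtained in this way in \cite{MM04}. Rods whose material oscillates as the thickness vanishes were studied in the bending regime, first for periodic structures \cite{Neu12} and then without structural assumptions \cite{MV16}.

Such results do not cover equilibria that fail to be minimizers. For a fixed material, convergence of equilibria was proved in \cite{MMS07,MM08} in the bending regime and in \cite{DM12} at lower energies. Bukal, Pawelczyk and Vel\v ci\'c \cite{BPV17} treated von K\'arm\'an rods made of an arbitrary composite, and Pawelczyk \cite{Paw20} carried their method over to the bending regime. The purpose of this paper is to give a simpler proof of the main theorem of \cite{BPV17}.

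Let $\Omega=(0,L)\times\omega$, write $x=(x_1,x')$, and let $\nabla_h=(\partial_1\,|\,\frac1h\partial_2\,|\,\frac1h\partial_3)$. A rod of thickness $h$ under the load $h^3f$, where $f=f_2e_2+f_3e_3$ and $f_2,f_3\in L^2(0,L)$, has the energy
\[
\E^h(y)=\int_\Omega W^h(x,\nabla_hy)\,\dd x-h^3\int_\Omega f\cdot y\,\dd x .
\]
The densities $W^h$ describe an admissible composite material (Section \ref{sec:mat}), and $Q^h(x,\cdot)$ denotes their quadratic term at the identity. We call $y\in H^1(\Omega,\R^3)$ a stationary point of $\E^h$ if
\begin{equation}\label{eq:EL}
\int_\Omega DW^h(x,\nabla_hy):\nabla_h\phi\,\dd x=h^3\int_\Omega f\cdot\phi\,\dd x
\quad\text{for all }\phi\in H^1(\Omega,\R^3)\text{ with }\phi|_{\{0\}\times\omega}=0 .
\end{equation}
We consider deformations in the von K\'arm\'an scaling,
\begin{equation}\label{eq:scaling}
\limsup_{h\downarrow0}h^{-4}\int_\Omega W^h(x,\nabla_hy^h)\,\dd x<\infty .
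\end{equation}
Removing a suitable rigid motion gives the transformed deformations $\hat y^h=(\bar R^h)^Ty^h-c^h$ of Theorem \ref{thm:rig}. Set $\tw(\psi)=\int_\omega(x_2\psi_3-x_3\psi_2)\,\dd x'$ and $\mu=\int_\omega|x'|^2\,\dd x'$. The scaled displacements and the twist are
\[
u^h=\int_\omega\frac{\hat y^h_1-x_1}{h^2}\,\dd x',\qquad
v_i^h=\int_\omega\frac{\hat y_i^h}{h}\,\dd x'\quad(i=2,3),\qquad
w^h=\frac{\tw(\hat y^h)}{\mu h^2}.
\]

The limit energy is defined as follows. By a \emph{relaxation sequence} we mean any $(\psi^h)\subset H^1(\Omega,\R^3)$ such that
\[
(\psi_1^h,h\psi_2^h,h\psi_3^h)\to0\ \text{ in }L^2(\Omega,\R^3),\qquad \tw(\psi^h)\to0\ \text{ in }L^2(0,L).
\]
These sequences form a vector space. For $n\in L^2(\Omega,\R^3)$ put $\iota(n)=n\otimes e_1$ and
\begin{equation}\label{eq:K}
\K(n)=\inf\Big\{\liminf_{h\downarrow0}\int_\Omega Q^h\big(x,\iota(n)+\nabla_h\psi^h\big)\,\dd x\ :\ (\psi^h)\text{ a relaxation sequence}\Big\}.
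\end{equation}
To $U=(u,v_2,v_3,w)\in\mathcal X:=H^1(0,L)\times H^2(0,L)^2\times H^1(0,L)$ we associate $v=v_2e_2+v_3e_3$ and, with $p=(0,x_2,x_3)^T$,
\begin{equation}\label{eq:m}
A=\begin{pmatrix}0&-v_2'&-v_3'\\ v_2'&0&-w\\ v_3'&w&0\end{pmatrix},\qquad
m=\big(u'+\tfrac12|v'|^2\big)e_1+A'p,\qquad
\E^0(U)=\K(m)-\int_0^Lf\cdot v\,\dd x_1 .
\end{equation}
The admissible variations are the $\dot U\in\mathcal X$ with $\dot u(0)=\dot w(0)=0$ and $\dot v(0)=\dot v'(0)=0$.

The functional $\K$ depends on the sequence of thicknesses, and below it is computed along the extracted subsequence. In \cite{BPV17} the sequence is chosen so that \eqref{eq:K} does not change when $\liminf$ is replaced by $\limsup$. The common value is then the same on all further subsequences, so $\E^0$ is the functional of \cite{BPV17}. Our proof does not need this special choice.

\begin{theorem}\label{thm:main}
Let $(W^h)$ be an admissible composite material and let $(y^h)\subset H^1(\Omega,\R^3)$ satisfy \eqref{eq:scaling}. Then there is $U=(u,v_2,v_3,w)\in\mathcal X$ such that, along a subsequence,
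\[
\hat y^h\to x_1e_1\ \text{ in }H^1(\Omega,\R^3),\qquad
u^h\rightharpoonup u,\quad v_i^h\to v_i,\quad w^h\rightharpoonup w\ \text{ in }H^1(0,L).
\]
If the $\hat y^h$ solve \eqref{eq:EL}, then $U$ is a stationary point of $\E^0$, and even a minimizer: for every admissible variation $\dot U$,
\[
\frac{\dd}{\dd t}\Big|_{t=0}\E^0(U+t\dot U)=0\qquad\text{and}\qquad\E^0(U)\le\E^0(U+\dot U).
\]
\end{theorem}

Apart from the minimality, this is \cite[Theorem 1.1]{BPV17}. One hypothesis needs comment. The proof in \cite{BPV17} relies on a uniform expansion of the stress, (W5) below, which is stated there (Section 2.4 of the arXiv version) as a consequence of the expansion of the energy. The Appendix shows that it is not a consequence, and that the theorem fails without it. We therefore include it in the definition of an admissible material. Nothing else is added to the assumptions of \cite{BPV17}.

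The difficulty in the theorem is that the linearized stress--strain law holds only up to an error that is small in $L^1$, whereas the competitors in \eqref{eq:K} are controlled only in $L^2$. The method of \cite{BPV17,Paw20} is to construct optimal relaxation sequences, prove that they are equi-integrable and satisfy an orthogonality relation, and express the derivative of $\K$ through them. A second orthogonality relation, obtained from \eqref{eq:EL}, then identifies them with the actual strain up to concentrations.

We bypass all these steps by comparing energies directly. Given any competitor for a perturbed strain $m+n$, we truncate its difference from the actual strain and subtract the bounded part. The result is a competitor for $m$. By convexity, the energy drops at least by the work of the stress on the bounded part, and a single test function in \eqref{eq:EL} computes this work. This gives minimality, and the parallelogram law turns minimality into stationarity.

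The ingredients have known sources. Definition \eqref{eq:K} follows \cite{MV16,BPV17}, and the strain decomposition in Lemma \ref{lem:stress} is that of \cite{BPV17}. The splitting of a rod displacement in Lemma \ref{lem:trunc} is Griso's \cite{Gri08}; we include its proof. Lipschitz truncation goes back to \cite{AF84}. Selecting the truncation level by a pigeonhole argument, and truncating a difference of two functions, are familiar from \cite{MMS07,MM08} and \cite{DMS08}. Our test function expresses the classical balance of moments in the deformed rod. What we add is the comparison argument and the form of the truncation that it requires.

Section \ref{sec:prel} contains the hypotheses and the compactness statements. Section \ref{sec:proof} contains the proof of minimality and stationarity.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
The cross-section $\omega\subset\R^2$ is a bounded connected Lipschitz domain with $|\omega|=1$ and $\int_\omega x_2=\int_\omega x_3=\int_\omega x_2x_3=0$. We write $\av\psi=\int_\omega\psi\,\dd x'$. Functions of $x_1$ are also regarded as functions on $\Omega$, and $\|\cdot\|_1$, $\|\cdot\|_2$ are the norms of $L^1(\Omega)$, $L^2(\Omega)$. Constants $C$ do not depend on $h$, which is always small. For $b\in H^1((0,L),\R^3)$ and $\Phi\in H^1((0,L),\Skw)$ we have
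\begin{equation}\label{eq:elem}
\nabla_h(b+\Phi p)=\iota\big(b'-h^{-1}\Phi e_1+\Phi'p\big)+h^{-1}\Phi,\qquad \tw(b+\Phi p)=\mu\Phi_{32}.
\end{equation}

\subsection{Material law}\label{sec:mat}
An \emph{admissible composite material} is a family of Borel functions $W^h:\Omega\times\R^{3\times3}\to[0,\infty)$, differentiable in the second variable, with the following properties. There are constants $\alpha,\beta,\varrho,\kappa>0$, quadratic forms $Q^h(x,G)=\frac12\A^h(x)G:G$ with $\A^h(x)$ self-adjoint, and a nondecreasing function $r$ with $r(0+)=0$, such that for all $h$, a.e.\ $x$ and all matrices $F,G$:
\begin{description}
\item[(W1)] $W^h(x,RF)=W^h(x,F)$ for $R\in\SO(3)$;
\item[(W2)] $W^h(x,F)\ge\alpha\dist^2(F,\SO(3))$, and $W^h(x,F)\le\beta\dist^2(F,\SO(3))$ if $\dist^2(F,\SO(3))\le\varrho$;
\item[(W3)] $|DW^h(x,F)|\le\kappa(1+|F|)$;
\item[(W4)] $|W^h(x,I+G)-Q^h(x,G)|\le r(|G|)|G|^2$;
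\item[(W5)] $|DW^h(x,I+G)-\A^h(x)G|\le r(|G|)|G|$.
\end{description}
From now on we suppress the argument $x$. Since $\dist(I+tG,\SO(3))=|t||\sym G|+O(t^2)$, (W2) and (W4) give
\begin{equation}\label{eq:Q}
\alpha|\sym G|^2\le Q^h(G)\le\beta|\sym G|^2 .
\end{equation}
Hence $\A^h$ is uniformly bounded, vanishes on skew matrices and takes symmetric values. By (W3) we may take $r$ bounded in (W5). Differentiating (W1) in $F$, and along $t\mapsto e^{t\Phi}F$, gives
\begin{equation}\label{eq:frame}
DW^h(RF)=R\,DW^h(F),\qquad DW^h(F):\Phi F=0\qquad(R\in\SO(3),\ \Phi\in\Skw).
\end{equation}

\subsection{Rigidity and compactness}
The transformed deformations are defined by the following standard consequence of \cite{FJM02}; see \cite[Theorem 2.2]{MM04} and \cite[Proposition 4.1]{MM08}.

\begin{theorem}\label{thm:rig}
If $\int_\Omega\dist^2(\nabla_hy^h,\SO(3))\,\dd x\le Ch^4$, then there are $\bar R^h\in\SO(3)$, $c^h\in\R^3$ and $R^h\in H^1((0,L),\SO(3))$ such that $\hat y^h=(\bar R^h)^Ty^h-c^h$ satisfies
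\[
\|\nabla_h\hat y^h-R^h\|_2\le Ch^2,\qquad\|R^h-I\|_{H^1(0,L)}\le Ch,\qquad\int_\Omega(\hat y^h-x_1e_1)\,\dd x=0 .
\]
\end{theorem}

By (W2) this applies under \eqref{eq:scaling}. Define $z^h$, $A^h$ and $G^h$ by
\[
\hat y^h=x_1e_1+hp+h^2z^h,\qquad R^h=I+hA^h,\qquad\nabla_h\hat y^h=R^h(I+h^2G^h).
\]
Then $A^h$ is bounded in $H^1$ and $G^h$ is bounded in $L^2$. Moreover, $\av{z^h}=u^he_1+v^h/h$ has mean zero, and $w^h=\tw(z^h)/\mu$. Since $(R^h)^TR^h=I$, we have $\sym A^h=-\frac h2(A^h)^TA^h$, and so
\begin{equation}\label{eq:z}
\nabla_hz^h=h^{-1}A^h+R^hG^h,\qquad\sym\nabla_hz^h=\sym(R^hG^h)-\tfrac12(A^h)^TA^h .
\end{equation}

\begin{lemma}\label{lem:comp}
Along a subsequence, the convergences in Theorem \ref{thm:main} hold. Moreover, with $A$ as in \eqref{eq:m}, $A^h\to A$ uniformly and $z^h-\av{z^h}\to Ap$ in $L^2$.
\end{lemma}

\begin{proof}
Along a subsequence, $A^h$ converges weakly in $H^1$, hence uniformly, to a skew field $A$. We read everything off \eqref{eq:z}. First, $h^2z^h\to0$ in $H^1$ by Poincar\'e's inequality, so $\hat y^h\to x_1e_1$. Next, $(u^h)'=\av{\partial_1z_1^h}$ is bounded in $L^2$, so a subsequence of $u^h$ converges weakly in $H^1$. Also $(v_i^h)'=h\av{\partial_1z_i^h}\to A_{i1}$ in $L^2$, so $v_i^h\to v_i$ in $H^1$ with $v_i'=A_{i1}\in H^1$.

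For $j=2,3$ we have $\partial_jz^h\to Ae_j$ in $L^2$. Poincar\'e's inequality on $\omega$ then gives $z^h-\av{z^h}\to Ap$, and therefore $w^h\to A_{32}=:w$ in $L^2$. Finally, $(w^h)'=\tw(R^hG^he_1)/\mu$ is bounded in $L^2$.
\end{proof}

We work along this subsequence from now on.

\subsection{Strain and stress estimates}

\begin{lemma}\label{lem:stress}
There is a relaxation sequence $(\psi^h)$ such that
\[
Z^h:=\sym\big(\iota(m)+\nabla_h\psi^h\big)\qquad\text{and}\qquad\Sigma^h:=h^{-2}DW^h(\nabla_h\hat y^h)
\]
are bounded in $L^2$, and $\varepsilon_h:=\|\Sigma^h-\A^hZ^h\|_1\to0$.
\end{lemma}

\begin{proof}
Let $N=\frac12A^TA$, $P=e_1\otimes e_1$ and $S=(I+P)N(I-P)$. Then $S\in H^1$, $Se_1=0$ and $\sym S=N-\frac12|v'|^2P$. Put
\[
\psi^h=z^h-\big(ue_1+h^{-1}v+Ap\big)+hSp .
\]
By Lemma \ref{lem:comp}, $\psi^h-(u^h-u)e_1-h^{-1}(v^h-v)\to0$ in $L^2$, so $(\psi^h)$ is a relaxation sequence. Using \eqref{eq:elem}, $Ae_1=v'$ and $\nabla_h(hSp)=S+h\,\iota(S'p)$, we find
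\[
Z^h=\sym\nabla_hz^h+N+h\sym\iota(S'p).
\]
By \eqref{eq:z} and the uniform convergences $A^h\to A$ and $R^h\to I$, it follows that $Z^h-\sym G^h\to0$ in $L^2$.

By \eqref{eq:frame} and (W5),
\[
|\Sigma^h-R^h\A^hG^h|\le r(h^2|G^h|)\,|G^h| .
\]
The factor $r(h^2|G^h|)$ is bounded and tends to zero in measure, hence in $L^2$. So $\Sigma^h$ is bounded in $L^2$, and the right-hand side tends to zero in $L^1$. Since $R^h\to I$ uniformly and $\A^hG^h=\A^h\sym G^h$, we conclude that $\varepsilon_h\to0$.
\end{proof}

\subsection{Two classical tools}
We use the following results, each on a domain that does not depend on $h$.

\smallskip\noindent\emph{Korn's inequality} \cite{OSY92}. Let $D\subset\R^3$ be a bounded connected Lipschitz domain. For $\xi\in H^1(D,\R^3)$ there are $c\in\R^3$ and $K\in\Skw$ with $\|\xi-c-Kx\|_{H^1(D)}\le C\|\sym\nabla\xi\|_{L^2(D)}$.

\smallskip\noindent\emph{Lipschitz truncation} \cite{AF84}, \cite[Section 6.6.3]{EG92}. Let $\Theta\in H^1(\R^3,\R^3)$, and let $M$ be the Hardy--Littlewood maximal function of $|\Theta|+|\nabla\Theta|$. Then $|\nabla\Theta|\le M$ a.e.\ and $\|M\|_{L^2}\le C\|\Theta\|_{H^1}$. For each $\lambda>0$ there is $\Theta_\lambda$ with $\|\Theta_\lambda\|_{W^{1,\infty}}\le C\lambda$ such that $\Theta_\lambda=\Theta$ and $\nabla\Theta_\lambda=\nabla\Theta$ a.e.\ on $\{M\le\lambda\}$. The constants are universal.

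\section{Passage to the limit --- proof of Theorem \ref{thm:main}}\label{sec:proof}

Assume now that the $\hat y^h$ solve \eqref{eq:EL}. The work of the load on a curvature field $B:(0,L)\to\Skw$ is
\[
\ell(B)=\int_0^Lf(x_1)\cdot\int_0^{x_1}(x_1-s)B(s)e_1\,\dd s\,\dd x_1 .
\]
This is a continuous linear functional on $L^1$.

\subsection{Work of the stress on bounded strains}

\begin{lemma}\label{lem:work}
Let $a:(0,L)\to\R^3$ and $B:(0,L)\to\Skw$ be measurable, let $\vartheta\in W^{1,\infty}(\Omega,\R^3)$, and suppose that $|a|+|B|+h^{-1}|\vartheta|+|\nabla_h\vartheta|\le\lambda$ a.e. Then
\[
\Big|\int_\Omega\Sigma^h:\big(\iota(a+Bp)+\nabla_h\vartheta\big)\,\dd x-\ell(B)\Big|\le C\lambda\sqrt h .
\]
\end{lemma}

\begin{proof}
Write $y=\hat y^h$, $q=(y-\av y)/h$, $\Phi=\int_0^{x_1}B$ and $\eta=\min\{x_1/h,1\}$. We use the test function
\[
\phi=\Phi q+\int_0^{x_1}\big(a+h^{-1}\Phi\av y'\big)\,\dd s+\eta\vartheta,
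\]
which lies in $H^1$ and vanishes at $x_1=0$. Its first term rotates the deformed cross-sections. Since $h\nabla_hq=\nabla_hy-\iota(\av y')$,
\[
\nabla_h\phi=h^{-1}\Phi\nabla_hy+\iota(a+Bq)+\nabla_h(\eta\vartheta).
\]
The singular term is pointwise orthogonal to $\Sigma^h$ by \eqref{eq:frame}. Thus \eqref{eq:EL} reads
\[
\int_\Omega\Sigma^h:\big(\iota(a+Bq)+\nabla_h(\eta\vartheta)\big)\,\dd x=\int_0^Lf\cdot h\av\phi\,\dd x_1 .
\]
On the left, $\|q-p\|_2=h\|z^h-\av{z^h}\|_2\le Ch$. The field $\nabla_h(\eta\vartheta)-\nabla_h\vartheta$ is bounded by $C\lambda$ and vanishes for $x_1>h$, so its $L^2$-norm is at most $C\lambda\sqrt h$. On the right, $\av q=0$ and $\|\av y'-e_1\|_2\le Ch$. Hence $h\av\phi=\int_0^{x_1}\Phi e_1\,\dd s+O(\lambda h)$ uniformly, and the right-hand side equals $\ell(B)+O(\lambda h)$. As $\Sigma^h$ is bounded in $L^2$, the claim follows.
\end{proof}

\subsection{Truncation of relaxation sequences}

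In the next two statements, $n=a+Bp$ with $a\in L^2((0,L),\R^3)$ and $B\in L^2((0,L),\Skw)$. We split a strain into a bounded part, to which Lemma \ref{lem:work} applies, and a remainder that is small in $L^1$ even after multiplication by the bound.

\begin{lemma}\label{lem:trunc}
Let $(\xi^h)$ be a relaxation sequence with $\sym\nabla_h\xi^h$ bounded in $L^2$. Let $\Lambda_h\to\infty$ and $h\Lambda_h\to0$. Then there are numbers $\lambda_h\in[1,\Lambda_h]$, fields $\Gamma^h=\iota(a^h+B^hp)+\nabla_h\vartheta^h$ of the form considered in Lemma \ref{lem:work}, and a relaxation sequence $(\chi^h)$ such that
\begin{enumerate}
\item[(a)] $\sym(\iota(n)+\nabla_h\xi^h)=\sym(\Gamma^h+\nabla_h\chi^h)$;
\item[(b)] $|a^h|+|B^h|+h^{-1}|\vartheta^h|+|\nabla_h\vartheta^h|\le C\lambda_h$ a.e.;
\item[(c)] $\lambda_h\|\sym\nabla_h\chi^h\|_1\to0$ and $\ell(B^h)\to\ell(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
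We omit the index $h$ on functions.

\emph{Step 1: decomposition.} Write $\xi=\av\xi+\Phi p+\theta$, where $\Phi(x_1)$ is the skew matrix with $\Phi_{1j}=\av{x_j\xi_1}/\av{x_j^2}$ for $j=2,3$ and $\Phi_{32}=\tw(\xi)/\mu$. Put $b=\av\xi'-h^{-1}\Phi e_1$. We claim that
\begin{equation}\label{eq:korn}
\|b\|_2+\|\Phi'\|_2+h^{-1}\|\theta\|_2+\|\nabla_h\theta\|_2\le C\|\sym\nabla_h\xi\|_2 .
\end{equation}
For $h=L=1$, the map $\xi\mapsto(b,\Phi',\theta)$ is linear and bounded from $H^1$ to $L^2\times L^2\times H^1$. It vanishes on the fields $c+Kx$ with $K$ skew, so \eqref{eq:korn} follows from Korn's inequality. Applying this case to $h^{-1}\xi(t+hx_1,x')$ gives \eqref{eq:korn} on every piece $(t,t+h)\times\omega$, with the same constant. Now sum the squares over a covering of $\Omega$ by such pieces with overlap at most two.

Set $\hat a=a+b$ and $\hat B=B+\Phi'$. By \eqref{eq:elem},
\begin{equation}\label{eq:dec}
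\sym(\iota(n)+\nabla_h\xi)=\sym\big(\iota(\hat a+\hat Bp)+\nabla_h\theta\big).
\end{equation}
The definition of a relaxation sequence gives $\Phi\to0$ in $L^2$. Together with \eqref{eq:korn}, this yields $\hat B\rightharpoonup B$ in $L^2$.

\emph{Step 2: truncation.} Let $\Theta(s,x')=h^{-1}\theta(hs,x')$ on $(0,L/h)\times\omega$. By \eqref{eq:korn}, its squared $H^1$-norm is at most $C/h$. We extend $\Theta$ to $\R^3$ with the same bound. To do so, apply in $x'$ a fixed extension operator for $\omega$ that is bounded on $L^2$ and on $H^1$, then reflect at both ends and cut off. With $M$ the maximal function above,
\[
g(x)=M(x_1/h,x')+|\hat a(x_1)|+|\hat B(x_1)|
\]
is bounded in $L^2(\Omega)$. Since $\int_0^\infty\int_{\{g>\lambda\}}g\,\dd x\,\dd\lambda=\|g\|_2^2$ and $\int_1^{\Lambda_h}\dd\lambda/\lambda=\log\Lambda_h$, there is $\lambda_h\in[1,\Lambda_h]$ with
\[
\lambda_h\int_{\{g>\lambda_h\}}g\,\dd x\le\frac{\|g\|_2^2}{\log\Lambda_h}\to0 .
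\]
Define
\[
\vartheta^h(x)=h\,\Theta_{\lambda_h}(x_1/h,x'),\qquad a^h=\hat a\,\mathbf 1_{\{|\hat a|\le\lambda_h\}},\qquad B^h=\hat B\,\mathbf 1_{\{|\hat B|\le\lambda_h\}} .
\]
Then (b) holds. The differences $\hat a-a^h$, $\hat B-B^h$ and $\nabla_h(\theta-\vartheta^h)$ vanish a.e.\ on $\{g\le\lambda_h\}$ and are bounded by $Cg$ elsewhere. Therefore
\begin{equation}\label{eq:small}
\lambda_h\big(\|\hat a-a^h\|_1+\|\hat B-B^h\|_1+\|\nabla_h(\theta-\vartheta^h)\|_1\big)\to0 .
\end{equation}

\emph{Step 3: the remainder.} Let $\Psi=\int_0^{x_1}(\hat B-B^h)$ and
\[
\chi=\int_0^{x_1}\big(\hat a-a^h+h^{-1}\Psi e_1\big)\,\dd s+\Psi p+\theta-\vartheta^h .
\]
By \eqref{eq:elem},
\[
\sym\nabla_h\chi=\sym\big(\iota(\hat a-a^h+(\hat B-B^h)p)+\nabla_h(\theta-\vartheta^h)\big).
\]
So (a) follows from \eqref{eq:dec}, and (c) follows from \eqref{eq:small} and $\hat B\rightharpoonup B$. By \eqref{eq:small}, both $\Psi$ and $\int_0^{x_1}(\hat a-a^h)$ tend to zero uniformly. Also $\|\theta-\vartheta^h\|_2\le Ch\Lambda_h\to0$. The remaining term $h^{-1}\int_0^{x_1}\Psi e_1$ is $o(1/h)$ and contributes neither to $\chi_1$ nor to $\tw(\chi)$. Hence $(\chi^h)$ is a relaxation sequence.
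\end{proof}

\subsection{Identification of the limit Euler--Lagrange equations}

\begin{proposition}\label{prop:key}
For every $n=a+Bp$ as above,
\[
0\le\K(m+n)-\K(m)-\ell(B)\le2\beta\|n\|_2^2 .
\]
\end{proposition}

\begin{proof}
Note that $\K$ is finite, since the zero sequence is a relaxation sequence. Let $(\varphi^h)$ be a relaxation sequence such that $X^h=\sym(\iota(m+n)+\nabla_h\varphi^h)$ satisfies $J:=\liminf\int_\Omega Q^h(X^h)\,\dd x<\infty$. Pass to a subsequence along which this is a limit. Then $X^h$ is bounded in $L^2$ by \eqref{eq:Q}.

With $\psi^h$, $Z^h$ and $\varepsilon_h$ from Lemma \ref{lem:stress}, apply Lemma \ref{lem:trunc} to
\[
\xi^h=\varphi^h-\psi^h,\qquad\Lambda_h=(\varepsilon_h+\sqrt h)^{-1/2}.
\]
By (a), $X^h=Y^h+\sym\Gamma^h$, where
\[
Y^h=Z^h+\sym\nabla_h\chi^h=\sym\big(\iota(m)+\nabla_h(\psi^h+\chi^h)\big).
\]
Since $Q^h$ is a nonnegative quadratic form and $\A^hY^h$ is symmetric,
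\begin{equation}\label{eq:convex}
\int_\Omega Q^h(X^h)\,\dd x\ge\int_\Omega Q^h(Y^h)\,\dd x+\int_\Omega\A^hY^h:\Gamma^h\,\dd x .
\end{equation}
We have $|\Gamma^h|\le C\lambda_h$ and $\|\A^hY^h-\Sigma^h\|_1\le\varepsilon_h+C\|\sym\nabla_h\chi^h\|_1$. Lemma \ref{lem:work} and (c) therefore give
\[
\Big|\int_\Omega\A^hY^h:\Gamma^h\,\dd x-\ell(B^h)\Big|\le C\lambda_h\big(\varepsilon_h+\|\sym\nabla_h\chi^h\|_1+\sqrt h\big)\to0 .
\]
So the last term in \eqref{eq:convex} tends to $\ell(B)$. The sequence $(\psi^h+\chi^h)$, completed by zeros at the discarded indices, is a competitor for $\K(m)$. Thus $J\ge\K(m)+\ell(B)$, and the infimum over $(\varphi^h)$ gives the lower bound.

For the upper bound, \eqref{eq:Q} and the parallelogram law give
\[
Q^h(F+\iota(n))+Q^h(F-\iota(n))\le2Q^h(F)+2\beta|n|^2 .
\]
Insert $F=\iota(m)+\nabla_h\varphi^h$ for an arbitrary relaxation sequence, integrate, and take the lower limit and then the infimum. This yields
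\[
\K(m+n)+\K(m-n)\le2\K(m)+2\beta\|n\|_2^2 .
\]
It remains to use the lower bound for $-n$, namely $\K(m-n)\ge\K(m)-\ell(B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The convergences were shown in Lemma \ref{lem:comp}. Let $\dot U$ be an admissible variation, and let $\dot A$ be its matrix from \eqref{eq:m}. The strain of $U+t\dot U$ is $m+n_t$, where
\[
n_t=\big(t\dot u'+t\,v'\cdot\dot v'+\tfrac12t^2|\dot v'|^2\big)e_1+t\dot A'p .
\]
Since $\dot A'e_1=\dot v''$ and $\dot v(0)=\dot v'(0)=0$, Taylor's formula gives $\ell(\dot A')=\int_0^Lf\cdot\dot v\,\dd x_1$. Proposition \ref{prop:key} now reads
\[
0\le\E^0(U+t\dot U)-\E^0(U)\le2\beta\|n_t\|_2^2\qquad\text{for all }t\in\R .
\]
The right-hand side is $O(t^2)$ as $t\to0$, which proves stationarity. The choice $t=1$ proves minimality.
\end{proof}

\begin{remark}
Proposition \ref{prop:key} and Fubini's theorem give the limit equations explicitly:
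\[
\frac{\dd}{\dd t}\Big|_{t=0}\K\big(m+t(a+Bp)\big)=\int_0^LB(s)e_1\cdot\int_s^L(x_1-s)f(x_1)\,\dd x_1\,\dd s .
\]
The axial force and the torque vanish, and the bending moments are those of a cantilever under the load $f$.
\end{remark}

\section*{Appendix}

The proof of Theorem \ref{thm:main} is complete. Here we explain the role of (W5).

\smallskip\noindent\emph{The theorem fails without (W5).}
Let $W_0$ be a $C^1$ density that satisfies (W1)--(W3) and equals $\dist^2(\cdot,\SO(3))$ near $\SO(3)$. One can join this function to $1+|F|^2$ by a frame-indifferent cut-off. Let
\[
\gamma(t)=t+t^2\sin(1/t),\qquad\gamma(0)=0,\qquad W^h=\gamma\circ W_0 .
\]
Then $t/2\le\gamma(t)\le2t$, $|\gamma'|\le4$ and $\gamma(t)=t+O(t^2)$. Hence $W^h$ is of class $C^1$ and satisfies (W1)--(W4), with $Q^h(G)=|\sym G|^2$.

Take $f=0$, $h=(2\pi k)^{-1/4}$ for $k\in\mathbb N$, and
\[
\hat y^h=y^h=x_1e_1+hp+h^2(x_1-L/2)e_1 .
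\]
For large $k$ we have $W_0(\nabla_hy^h)=h^4$ and $\gamma'(h^4)=0$. So \eqref{eq:scaling} holds and the stress vanishes identically, which gives \eqref{eq:EL}. The limit satisfies $u'=1$, $v=0$ and $w=0$, so $m=e_1$.

Now $\K(se_1)=s^2L$. Indeed, the zero sequence gives the upper bound. The lower bound follows from $Q^h(\iota(se_1)+\nabla_h\psi^h)\ge(s+\partial_1\psi_1^h)^2$, the convergence $\psi_1^h\to0$ and weak lower semicontinuity. The derivative of $\E^0$ in the direction $\dot U=(x_1,0,0,0)$ is therefore $2L\ne0$.

\smallskip\noindent\emph{A case in which (W5) is automatic.}
Suppose that (W1)--(W4) hold with $r>0$, and that $DW^h(x,\cdot)$ is Lipschitz near $I$, uniformly in $x$ and $h$. Put $\zeta(G)=W^h(I+G)-Q^h(G)$. For small $G$ and $0<t\le|G|$, a difference quotient of step $t$ gives
\[
|D\zeta(G)|\le5t^{-1}r(2|G|)|G|^2+Ct .
\]
The choice $t=|G|\sqrt{r(2|G|)}$ yields (W5) for small $G$, with a new modulus. For the remaining $G$ it follows from (W3).

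\begin{thebibliography}{99}
\bibitem{AF84} E.~Acerbi, N.~Fusco, Semicontinuity problems in the calculus of variations, \emph{Arch. Ration. Mech. Anal.} 86 (1984), 125--145.

\bibitem{BPV17} M.~Bukal, M.~Pawelczyk, I.~Vel\v ci\'c, Derivation of homogenized Euler--Lagrange equations for von K\'arm\'an rods, \emph{J. Differential Equations} 262 (2017), 5565--5605. Our references are to the version arXiv:1607.01813.

\bibitem{DM12} E.~Davoli, M.~G.~Mora, Convergence of equilibria of thin elastic rods under physical growth conditions for the energy density, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 142 (2012), 501--524.

\bibitem{DMS08} L.~Diening, J.~M\'alek, M.~Steinhauer, On Lipschitz truncations of Sobolev functions (with variable exponent) and their selected applications, \emph{ESAIM Control Optim. Calc. Var.} 14 (2008), 211--232.

\bibitem{EG92} L.~C.~Evans, R.~F.~Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

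\bibitem{FJM02} G.~Friesecke, R.~D.~James, S.~M\"uller, A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity, \emph{Comm. Pure Appl. Math.} 55 (2002), 1461--1506.

\bibitem{Gri08} G.~Griso, Decompositions of displacements of thin structures, \emph{J. Math. Pures Appl.} 89 (2008), 199--223.

\bibitem{MV16} M.~Marohni\'c, I.~Vel\v ci\'c, Non-periodic homogenization of bending--torsion theory for inextensible rods from 3D elasticity, \emph{Ann. Mat. Pura Appl.} 195 (2016), 1055--1079.

\bibitem{MM04} M.~G.~Mora, S.~M\"uller, A nonlinear model for inextensible rods as a low energy $\Gamma$-limit of three-dimensional nonlinear elasticity, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 21 (2004), 271--293.

\bibitem{MM08} M.~G.~Mora, S.~M\"uller, Convergence of equilibria of three-dimensional thin elastic beams, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 138 (2008), 873--896.

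\bibitem{MMS07} M.~G.~Mora, S.~M\"uller, M.~G.~Schultz, Convergence of equilibria of planar thin elastic beams, \emph{Indiana Univ. Math. J.} 56 (2007), 2413--2438.

\bibitem{Neu12} S.~Neukamm, Rigorous derivation of a homogenized bending-torsion theory for inextensible rods from three-dimensional elasticity, \emph{Arch. Ration. Mech. Anal.} 206 (2012), 645--706.

\bibitem{OSY92} O.~A.~Oleinik, A.~S.~Shamaev, G.~A.~Yosifian, \emph{Mathematical Problems in Elasticity and Homogenization}, North-Holland, 1992.

\bibitem{Paw20} M.~Pawelczyk, Convergence of equilibria for bending-torsion models of rods with inhomogeneities, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 150 (2020), 233--260.
\end{thebibliography}

\end{document}
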